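# Transmission Capacity of Multi-Antenna Mobile Ad Hoc Networks Without Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple antennas raise the capacity of a mobile ad hoc network (MANET) when receivers are given the fading coefficients. This paper determines what they achieve when no node is given these coefficients. Transmitters form a Poisson process and use random access, every node has $N$ antennas, and noise is neglected. All codes and receivers are allowed. Let $\alpha$ be the path-loss exponent and $T$ the coherence time of the Rayleigh fading. As $N$ grows, the transmission capacity is shown to be asymptotic to $(\alpha-1)T/(2\pi)$ for block fading, to $(\alpha-1)T\log N/(2\pi)$ for Gauss–Markov fading, and to $(\alpha-2)(1-1/T)N/(2\pi)$ for band-limited fading such as Clarke's. Three standard models of mobility therefore give bounded, logarithmic and linear growth. The first two laws are attained by placing the data in the Gram matrix of the transmitted vectors. The third is attained by a pair of exponential filters that make band-limited fading arbitrarily slow.

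## I. Introduction

A receiver can separate signals with its antennas only to the extent that it learns their channels. Huang, Andrews, Guo, Heath and Berry [1] studied this for zero-forcing receivers in a Poisson MANET. They found how the transmission capacity (TC) scales with the number of canceled interferers, and how much training preserves that scaling. They also observed that training is cheap when the coherence time is long. This leaves a basic question open: at a given level of mobility, how far can more antennas raise the TC once channel learning is paid for?

This paper answers the question without restricting the code, the training method or the receiver. The answer depends on the shape of the fading correlation, and not only on the coherence time.

### A. Prior Work and Motivation

TC was introduced in [2]. When receivers have channel state information (CSI), it can grow linearly with the number of antennas [3], and related laws hold for adaptive transmission and ergodic rates [4]–[6]. Decoding of interferers is analyzed in [7], [8]. In particular, the constant $\alpha/2-1$ that appears below is the low-rate bound of [8] for single-antenna successive cancellation. These works fix the receiver or the class of codes, and they supply at least some CSI at no cost. Accounting for such overhead is one of the main obstacles to a capacity theory of MANETs identified in [9].

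Capacity without CSI has mostly been studied for one link. For block fading, transmit antennas in excess of the coherence time are useless [10], and the high-power behavior is given in [11]. For stationary fading, the single-antenna pre-log is the measure of the set where the Doppler spectrum vanishes [12].

In cellular networks, pilot contamination limits pilot-based receivers with unlimited antennas [13], unless users have distinct spatial covariances [14]. Saturation with transmit power is derived in [15] for pilot-based receivers and particular input distributions. The sample covariance of a large array can identify nearly $T^2$ users [16], which suggested the scheme in Lemma 4. For pilot design, block fading is equivalent to fading with a flat Doppler spectrum [17]. None of these results gives the capacity of a Poisson network over all codes without CSI.

### B. Contributions and Organization

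The main results are as follows.

1. For block fading, the TC has order $\min(N,T)$. No number of antennas raises it above $(\alpha-1)T/(2\pi)$, and this ceiling is approached as $N/T\to\infty$.
2. For any stationary fading with a spectral density, the limit of the TC as $N\to\infty$ is $(\alpha-1)/(2\pi)$ times the number of lags with nonzero correlation. For Gauss–Markov fading, the TC is asymptotic to $(\alpha-1)T\log N/(2\pi)$.
3. For band-limited fading, the TC is asymptotic to $(\alpha-2)(1-1/T)N/(2\pi)$. For a flat spectrum with integer $T$, this expression is accurate to within $(\alpha-1)/(2\pi T)$ for every $N$. The equivalence between block fading and a flat spectrum thus fails for large arrays.

Section II gives the model. Section III develops general bounds and treats block and Gauss–Markov fading. Section IV treats band-limited fading, and Section V discusses the results and their limits. The proofs are in the appendices.

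## II. Mathematical Models and Metrics

Logarithms are natural. The operator, Frobenius and trace norms are written $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $\circ$ is the entrywise product.

### A. Network Model

The transmitters form a planar Poisson process of density $\lambda$, and each has a receiver at unit distance. Consider a typical receiver at the origin, and give its transmitter the index $0$. By Slivnyak's theorem, the other transmitters form a Poisson process $\Phi$ of density $\lambda$. Transmitter $j$ is at distance $r_j$, which is fixed during a codeword. As in [1], the network is interference limited and noise is neglected.

### B. Channel Model

Each node has $N$ antennas. The signal received in slot $t$ is

$$y(t)=\sum_j r_j^{-\alpha/2}G_j(t)x_j(t),\qquad \alpha>2 .$$

The entries of the $N\times N$ matrices $G_j(t)$ are independent, circularly symmetric Gaussian processes. Each has unit variance and correlation $K(s,t)=\mathbb E[g(s)\overline{g(t)}]$.

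Under **block fading**, $K(s,t)$ is one if $s$ and $t$ lie in the same block of $T$ slots, and zero otherwise. Under **stationary fading**,

$$K(s,t)=K(s-t)=\int e^{2\pi i\nu(s-t)}\psi(\nu)\,d\nu$$

for a spectral density $\psi$. Two stationary models are of particular interest.

- **Gauss–Markov fading** has $K(t)=e^{-|t|/T}$.
- **Band-limited fading** has a density $\psi$ that vanishes outside an interval of length $w=1/T<1$ and is bounded away from zero on compact subsets of its interior. The flat and Clarke–Jakes spectra are examples.

### C. Transmission Capacity

A *scheme* of length $n$ and rate $R$ is a probability distribution on codebooks of $\lceil e^{nR}\rceil$ matrices in $\mathbb C^{N\times n}$, with finite fourth moments. Each transmitter independently draws a codebook and a uniform message $M_j$. This covers common deterministic codebooks, pilots, lattice and space-time codes, ALOHA, hopping and randomized power.

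The receiver observes $Y=(y(1),\dots,y(n))$. It knows $\xi$, the collection of all positions and codebooks, but no fading coefficient. An outage occurs when it fails to decode $M_0$.

Fix $\epsilon\in(0,1)$. A pair $(\lambda,R)$ is *achievable* if some sequence of schemes with $n\to\infty$ has limiting outage probability at most $\epsilon$. The TC, in nats per slot per unit area, is

$$C=\sup\{(1-\epsilon)\lambda R:\ (\lambda,R)\text{ is achievable}\}.$$

## III. Transmission Capacity with Block and Gauss–Markov Fading

### A. Point Processes and Auxiliary Results

The upper bounds rest on one estimate for the entropy contributed by a thin ring of transmitters. It combines scale invariance with the monotonicity of entropy in the central limit theorem [18]. A conditional form of that theorem is needed, and it is proved by the method of [19], [20].

**Lemma 1.** *Let $\beta>1$, $\sigma>0$, and $q=1-1/m$ for an integer $m\ge2$. Give the points of $\Phi$ i.i.d. marks $(\xi_j,A_j,B_j)$, where $A_j$ and $B_j\in\mathbb R^D$ are square-integrable vectors that have zero mean unless $\beta>2$. Let $\xi$ collect the positions and the $\xi_j$, let $Z\sim\mathcal N(0,I_D)$ be independent of the rest, and define*

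$$\mathsf h(r)=h\Big(\sum_{r_j>r}r_j^{-\beta}B_j+\sigma Z\ \Big|\ \sum_{r_j>r}r_j^{-\beta}A_j,\ \xi\Big).$$

*Then*

$$\mathsf h(\sqrt q)-\mathsf h(1)\le\frac{D(\beta-1)}2\log\frac1q .$$

*Proof:* See Appendix A.

The lower bounds use time hopping and successive decoding. Time is divided into *frames* of $n_f$ slots. Under block fading, a frame is one block. An active transmitter maps a random symbol $u_j$ to its signal for the frame, and all transmitters use the same symbol distribution.

Consider a frame in which a tagged transmitter, labeled $0$, has power gain $s_0=1$. The other active transmitters have gains $s_j$. Let $\mathcal S$ and $\mathcal W$ index the stronger and the weaker ones. The gains are called *typical* for $(\eta,k,P)$ if

$$|\mathcal S|\le2k,\qquad \sum_j s_j\le P,\qquad \sum_{j\in\mathcal W}s_j\le\frac{2k(1+\eta)}{\alpha-2},\qquad \sum_{j\in\mathcal W}s_j^2\le\frac{k(1+\eta)}{\alpha-1}. \tag{1}$$

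**Lemma 2.** *For every $\eta\in(0,1)$ and every sufficiently large $k$, there is $P=P(\alpha,\eta,k)$ with the following property. If the frame output $Y$ satisfies $I(u_0;Y\mid u_{\mathcal S})\ge\iota$ for all typical gains, then*

$$C\ge(1-\eta)\frac{k\,\iota}{\pi n_f}.$$

*Proof:* See Appendix B.

A frame may be divided into *cells* that carry independent symbols. The information $I(u_0;Y\mid u_{\mathcal S})$ is then at least the sum of the corresponding quantities for the cells.

### B. Bounds on Transmission Capacity

Given the inputs, the $N$ receive antennas see i.i.d. Gaussian sequences with covariance $K\circ\Theta$, where

$$\Theta(s,t)=\sum_j r_j^{-\alpha}\,x_j(t)^\dagger x_j(s). \tag{2}$$

Both $Y$ and $\Theta$ are Poisson sums, with amplitude exponents $\alpha/2$ and $\alpha$, respectively. The next bound applies Lemma 1 to $\Theta$ on a chosen set of slots and to $Y$ on the remaining slots.

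**Lemma 3.** *Let $\mathcal T\subset\{1,\dots,n\}$, and let $K_{\mathcal T}$ be the correlation matrix on $\mathcal T$. Let $\mathcal E\subset\mathcal T^2$ be symmetric and contain the diagonal, and let $K'$ be a Hermitian matrix supported on $\mathcal E$. If $K'=K_{\mathcal T}$, set $\Delta=0$. Otherwise assume $K_{\mathcal T},K'\succeq cI$ with $c>0$, and set*

$$\Delta=\min\{c^{-2}\|K_{\mathcal T}-K'\|_F^2,\ c^{-1}\|K_{\mathcal T}-K'\|_1\}.$$

*For every scheme and every integer $m\ge2$,*

$$\pi\lambda\, I(M_0;Y\mid\xi)\le\frac{c_m}{2}\Big[(\alpha-2)N(n-|\mathcal T|)+(\alpha-1)|\mathcal E|\Big]+mN\Delta, \tag{3}$$

*where $c_m=m\log\frac m{m-1}$ tends to one as $m\to\infty$.*

*Proof:* See Appendix C.

Fano's inequality gives $I(M_0;Y\mid\xi)\ge(1-P_{\rm out})nR-\log2$. Dividing (3) by $\pi n$ and letting $n\to\infty$ therefore bounds $C$.

Each term in the bracket is matched by a scheme. The first scheme modulates the entries of $\Theta$ directly.

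**Lemma 4.** *Consider a cell of $n_1\le N$ slots and a symmetric set $\mathcal E$ of pairs of its slots on which $|K|\ge\chi>0$. There are a symbol distribution and a constant $\theta=\theta(\eta)>0$ such that, for typical gains,*

$$I(u_0;Y\mid u_{\mathcal S})\ge\frac{|\mathcal E|}{2}\cdot\frac{(1-\eta)^2}{1+\dfrac{k(1+\eta)}{\alpha-1}+\dfrac{4P^2n_1}{\theta^2\chi^2N}}. \tag{4}$$

*Proof:* See Appendix D.

The second scheme is ordinary spatial multiplexing over slow fading.

**Lemma 5.** *Let $v=\sum_j\sqrt{s_j}\,G_ju_j$, where the $G_j$ have i.i.d. $\mathcal{CN}(0,1)$ entries and the $u_j\in\mathbb C^{N\times T'}$ have i.i.d. $\mathcal{CN}(0,1/N)$ entries. Let $Z$ be i.i.d. $\mathcal{CN}(0,1)$ noise added by the receiver, and put $V=1+2k(1+\eta)/(\alpha-2)$. For typical gains,*

$$I(u_0;v+Z\mid u_{\mathcal S})\ge NT'\left[\frac1V-\frac1{V^2}-(2k+1)\frac N{T'}\log\Big(1+\frac{PT'}N\Big)\right]. \tag{5}$$

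*Proof:* See Appendix E.

### C. Asymptotic Transmission Capacity

**Theorem 1.** *For block fading, there is $c_\alpha>0$ such that, for all $N$, $T$ and $\epsilon$,*

$$c_\alpha\min(N,T)\le C\le\frac1{2\pi}\min\{(\alpha-1)T,\ (\alpha-2)N\}.$$

*The ratio of $C$ to the upper bound tends to one as $N/T\to\infty$, and also as $T/N\to\infty$. In both cases the convergence is uniform in the smaller parameter.*

*Proof:* See Appendix F.

The coherence time thus limits the TC however many antennas are deployed. A very large array observes the $T^2$ real coordinates of $\Theta$ in each block, and each coordinate supports $(\alpha-1)/(2\pi)$ nats per unit area. The same count governs stationary fading.

**Theorem 2.** *For stationary fading, let $\tau\le\infty$ be the number of integers $t$ with $K(t)\neq0$. Then*

$$\lim_{N\to\infty}C=\frac{\alpha-1}{2\pi}\,\tau .$$

*For Gauss–Markov fading,*

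$$\lim_{N\to\infty}\frac{C}{\log N}=\frac{\alpha-1}{2\pi}\,T .$$

*Proof:* See Appendix G.

The logarithm arises because $N$ antennas can measure correlations down to about $N^{-1/2}$. Under Gauss–Markov fading, about $T\log N$ lags exceed that level.

## IV. Transmission Capacity with Band-Limited Fading

Band-limited fading can be slowed down by filtering. After a known frequency shift at the receiver, the Doppler band is $[-w,0]$. Let every transmitter and every receiver apply filters with the responses

$$a(f)=e^{-\kappa f}\,\mathbf 1_{[0,1-w]}(f)\qquad\text{and}\qquad b(f)=e^{\kappa f},\qquad f\in[-w,1-w),$$

respectively. A Doppler component $\nu\in[-w,0]$ moves an input frequency $f\in[0,1-w]$ to $f+\nu$ without aliasing. Its overall gain is

$$b(f+\nu)\,a(f)=e^{\kappa\nu}, \tag{6}$$

which does not depend on $f$. The filtered link is therefore again a flat-fading link, but its Doppler spectrum is proportional to $e^{2\kappa\nu}\psi(\nu)$. As $\kappa\to\infty$, this spectrum concentrates at zero. All links are scaled by the same factor, so their relative powers are unchanged. The next lemma makes this precise with finite filters.

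**Lemma 6.** *Let $\varepsilon>0$, let $n_0$ be sufficiently large, and put $T'=\lfloor(1-w)n_0\rfloor$. Divide time into cells of $n_0$ slots, and let $u$ carry i.i.d. $\mathcal{CN}(0,1)$ symbols on tones $1,\dots,T'$ of the unitary discrete Fourier basis of each cell.*

*There are finite-length transmit and receive filters with the following property. When $u$ passes through the transmit filter, a band-limited fading process $g$, and the receive filter, the output on each cell differs from $\tilde g\,u$ by an error of mean energy at most $\varepsilon n_0$. Here $\tilde g\sim\mathcal{CN}(0,1)$ is a linear functional of $g$ that is constant over the cell.*

*Proof:* See Appendix H.

Band-limited fading can thus imitate block fading with any coherence time, at the cost of a fraction $w$ of the bandwidth. This cost is unavoidable for large arrays.

**Theorem 3.** *For band-limited fading and every $N$,*

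$$C\ge\frac{\alpha-2}{2\pi}\Big(1-\frac1T\Big)N, \tag{7}$$

*and the ratio of the two sides tends to one as $N\to\infty$. If the spectrum is flat and $T$ is an integer, then for every $N$ the two sides differ by at most $(\alpha-1)/(2\pi T)$.*

*Proof:* See Appendix I.

The factor $1-1/T$ equals the single-antenna pre-log of [12]. It multiplies $N$ although the receiver faces infinitely many unknown channel matrices.

## V. Discussion

The limits do not depend on the outage constraint. The logarithmic and linear laws also hold at every fixed link rate $R$, as noted at the end of Appendix B. They therefore apply to the fixed-rate TC used in [1].

The conventional separation of pilots and data is not optimal for large arrays. Suppose that each block has $t_p$ pilot slots and that the receiver keeps only the $N\to\infty$ limit of the pilot–data correlations. It then observes $2t_p(T-t_p)\le T^2/2$ real coordinates of $\Theta$. Steps 1 and 3 of Appendix C bound its TC by half the ceiling of Theorem 1.

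The results have three main limits.

- All upper bounds remain valid with thermal noise. The filters of Section IV, however, need a dynamic range exponential in $\kappa$, and $\kappa$ grows with $N$. Theorem 3 concerns the interference-limited model, and the growth at a fixed rate and a fixed signal-to-noise ratio is not determined here.
- The schemes use known path losses and a Doppler spectrum common to all links. Feedback and position-dependent scheduling are outside the model.
- For block fading with $N$ comparable to $T$, the TC is determined only up to a constant factor.

## Appendix

### A. Proof of Lemma 1

Split the points with $r_j>1$ into $m$ i.i.d. groups of density $\lambda/m$. Give group $l$ its own noise $Z_l\sim\mathcal N(0,sI_D)$. For a set $J$ of groups, let $Z_J=\sum_{l\in J}Z_l$. Let $U_J$ and $V_J$ be the weighted sums of the $A$-marks and the $B$-marks of these groups, with $Z_J$ added to $V_J$. Write $O_J=(U_J,V_J,\xi_J)$, and define

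$$h_{|J|}(s)=h(V_J\mid U_J,\xi_J),\qquad \varrho_J=\frac{\mathbb E[Z_J\mid O_J]}{|J|s},\qquad F_{|J|}=\mathbb E\|\varrho_J\|^2 .$$

The quantity $F_{|J|}$ is the conditional Fisher information. De Bruijn's identity gives $h_l'(s)=lF_l/2$.

Let $J$ be the full set. The vector $Z_{J\setminus l}-\frac{m-1}mZ_J$ is independent of $O_J$. Also, $O_J$ is a function of $O_{J\setminus l}$ and the data of group $l$, and that group is independent of the others. Hence

$$\varrho_J=\mathbb E[\varrho_{J\setminus l}\mid O_J]\qquad\text{for every }l.$$

Each $\varrho_{J\setminus l}$ has mean zero and does not depend on group $l$. In the orthogonal Hoeffding decomposition over the groups, each nonempty set of groups therefore contributes to at most $m-1$ of these vectors. The Cauchy–Schwarz inequality gives

$$F_m\le\mathbb E\Big\|\frac1m\sum_l\varrho_{J\setminus l}\Big\|^2\le\frac{m-1}{m}F_{m-1}.$$

Thus $h_m-h_{m-1}$ is nonincreasing in $s$. The second moments are finite, so its limit as $s\to\infty$ is $\frac D2\log\frac1q$. At $s=\sigma^2/m$ we have $h_m=\mathsf h(1)$, and so

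$$h_{m-1}(\sigma^2/m)\le\mathsf h(1)-\frac D2\log\frac1q. \tag{8}$$

The left side of (8) corresponds to density $q\lambda$ outside the unit disk, with noise variance $q\sigma^2$.

Now dilate the points with $r_j>\sqrt q$ by the factor $q^{-1/2}$. They become a process of density $q\lambda$ outside the unit disk. Consequently, $\mathsf h(\sqrt q)$ equals $\frac{D\beta}2\log\frac1q$ plus the entropy for that process with noise variance $q^\beta\sigma^2$. Raising this variance to $q\sigma^2$ can only increase the entropy. Combining this with (8) proves the lemma. ∎

### B. Proof of Lemma 2

Put $p=k/(\pi\lambda)$, with $\lambda$ large. Each transmitter is active in each frame independently with probability $p$, and its activity pattern is part of its codebook. Codewords consist of i.i.d. frame symbols.

Take $k\ge\alpha$ and $\zeta=\eta/(4k)$. Let $\mathcal N(x)$ count the transmitters within distance $x$ of the origin. By the strong law for the Poisson process, the event

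$$|\mathcal N(x)-\lambda\pi x^2|\le\zeta\lambda\pi\max(1,x^2)\quad\text{for all }x>0 \tag{9}$$

has probability tending to one as $\lambda\to\infty$. Fix positions satisfying (9). Tag any transmitter at distance $r\le1$, so that $s_j=(r_j/r)^{-\alpha}$.

For $t\ge1$, (9) gives $p[\mathcal N(rt)-\mathcal N(r)]\le k(t^2-1+2\zeta t^2)$. For $d\in\{1,2\}$, averaging over the activities therefore yields

$$\mathbb E\sum_{j\in\mathcal W}s_j^d\le k\int_1^\infty\alpha d\,t^{-\alpha d-1}(t^2-1+2\zeta t^2)\,dt\le\frac{2k(1+\eta/2)}{\alpha d-2}.$$

Also, $\mathbb E|\mathcal S|\le k(1+\zeta)$. Each of these three variables is a sum of independent terms in $[0,1]$, so its variance is at most its mean. By Chebyshev's inequality, the first, third and fourth conditions in (1) hold with probability at least $1-\eta/2$ when $k$ is large.

The probability that an active transmitter lies within distance $\sqrt\zeta\,r$ is at most $p\mathcal N(\sqrt\zeta)\le2k\zeta=\eta/2$. Hence the gains are typical with probability at least $1-\eta$, with

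$$P=1+2k\zeta^{-\alpha/2}+\frac{2k(1+\eta)}{\alpha-2}.$$

The receiver decodes the finitely many transmitters with $r_j\le1$ in order of increasing distance. It uses the activities and the previously decoded symbols as side information. For each of these transmitters, the mutual information per frame is at least $p(1-\eta)\iota$.

The sequence of frames is stationary and ergodic, because the symbols and activities are i.i.d. and the fading is mixing. Apply threshold decoding with the single-frame information density. The ergodic theorem handles the true codeword. The usual change-of-measure bound handles the other codewords, which are independent of the observations. The error probability therefore vanishes whenever

$$\lambda R<(1-\eta)\frac{k\iota}{\pi n_f}. \tag{10}$$

For any $\epsilon'\in(0,\epsilon)$, the limiting outage probability is thus at most $\epsilon'$ once $\lambda\ge\lambda_0(\alpha,\eta,k,\epsilon')$.

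Finally, start from density $\lambda/(1-\epsilon+\epsilon')$ and silence each transmitter permanently with probability $\epsilon-\epsilon'$. The remaining density is $\lambda$, and the outage probability is at most $\epsilon$. Letting $\epsilon'\to0$ proves the lemma.

Since $\lambda_0$ does not depend on $N$, any fixed $R$ may be used when the right side of (10) tends to infinity with $N$. ∎

### C. Proof of Lemma 3

Put $q=1-1/m$. Let $Y'$ be the signal from the points of $\Phi$ with $r_j>\sqrt q$. Let $\mathcal M$ collect the messages of the points in the ring $\sqrt q<r_j\le1$.

*Step 1: comparison with the ring.* Add a transmitter at distance $r\in(\sqrt q,1]$, and multiply the resulting signal by $r^{\alpha/2}$. That transmitter now appears at unit distance. The other transmitters appear as a Poisson process of density $\lambda r^2\le\lambda$ outside a disk.

The receiver can simulate further independent transmitters to complete this process to density $\lambda$ on the whole plane. The result has the law of the original channel. By data processing, the receiver's information about the added message is at least $I(M_0;Y\mid\xi)$.

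The ring has area $\pi/m$. The Campbell–Mecke formula and the independence of the messages give

$$\frac{\pi\lambda}{m}\,I(M_0;Y\mid\xi)\le I(\mathcal M;Y'\mid\xi). \tag{11}$$

*Step 2: slots outside $\mathcal T$.* Write $Y'=(U,V)$, where $U$ contains the slots in $\mathcal T$. Then

$$I(\mathcal M;U,V+\sigma Z\mid\xi)=I(\mathcal M;U\mid\xi)+h(V+\sigma Z\mid U,\xi)-h(V+\sigma Z\mid U,\xi,\mathcal M).$$

In the last entropy, condition also on the fading of the ring. This can only reduce the entropy, and it removes the ring's signals from both $U$ and $V$. The difference of entropies is therefore at most $\mathsf h(\sqrt q)-\mathsf h(1)$ in Lemma 1, with $\beta=\alpha/2$ and $D=2N(n-|\mathcal T|)$. Let $\sigma\to0$. Lower semicontinuity of mutual information gives

$$I(\mathcal M;Y'\mid\xi)\le I(\mathcal M;U\mid\xi)+\frac{\alpha-2}{2}N(n-|\mathcal T|)\log\frac1q. \tag{12}$$

*Step 3: the retained correlations.* Define $\Theta$ by (2), summing over $r_j>\sqrt q$ and restricting to $\mathcal T$. Its entries on $\mathcal E$, denoted $\Theta_{\mathcal E}$, have $|\mathcal E|$ real coordinates. The chain rule gives

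$$I(\mathcal M;U\mid\xi)\le I(\mathcal M;\Theta_{\mathcal E}\mid\xi)+I(\mathcal M;U\mid\Theta_{\mathcal E},\xi). \tag{13}$$

Apply Lemma 1 with $\beta=\alpha$ and $A_j=0$, taking $B_j$ to be the entries on $\mathcal E$ of the Gram matrix of transmitter $j$. The ring's contribution is determined by $(\mathcal M,\xi)$, so

$$I(\mathcal M;\Theta_{\mathcal E}+\sigma Z\mid\xi)=\mathsf h(\sqrt q)-\mathsf h(1).$$

Letting $\sigma\to0$ bounds the first term on the right of (13) by $\frac{\alpha-1}2|\mathcal E|\log\frac1q$.

*Step 4: the remaining correlations.* Given the inputs and positions, the $N$ rows of $U$ are i.i.d. $\mathcal{CN}(0,\Sigma)$ with $\Sigma=K_{\mathcal T}\circ\Theta$. The matrix $\Sigma'=K'\circ\Theta$ is a function of $\Theta_{\mathcal E}$. The last term of (13) is thus at most

$$N\,\mathbb E\,\mathrm{KL}\big(\mathcal{CN}(0,\Sigma)\,\|\,\mathcal{CN}(0,\Sigma')\big).$$

This vanishes if $K'=K_{\mathcal T}$.

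Otherwise, discard slots with $\Theta(t,t)=0$ and rescale the others so that $\Theta$ has unit diagonal. This does not change the divergence. The Schur product theorem now gives $\Sigma,\Sigma'\succeq cI$. With $E=\Sigma-\Sigma'$, the divergence is at most its symmetrized version,

$$\operatorname{tr}\big[(\Sigma'^{-1}-\Sigma^{-1})E\big]=\operatorname{tr}\big[\Sigma'^{-1}E\,\Sigma^{-1}E\big]\le\min\{c^{-1}\|E\|_1,\ c^{-2}\|E\|_F^2\}.$$

Entrywise multiplication by a positive semidefinite matrix with unit diagonal does not increase either norm. Since $E=(K_{\mathcal T}-K')\circ\Theta$, the divergence is at most $\Delta$. Combining (11)–(13) gives (3). ∎

### D. Proof of Lemma 4

The Hermitian matrices supported on $\mathcal E$ form a real space of dimension $D=|\mathcal E|$. Let the symbol $B_j$ be an isotropic Gaussian element of this space, with variance $\omega=\theta^2/n_1$ per coordinate. Put $\bar B_j=B_j\mathbf 1\{\|B_j\|\le1\}$, which has mean zero.

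The matrix $I+\bar B_j$ is positive semidefinite and $n_1\le N$. Transmitter $j$ can therefore send vectors with

$$x_j(t)^\dagger x_j(s)=(I+\bar B_j)(s,t).$$

The matrix $B_j$ is a conditional expectation of a full Gaussian Hermitian matrix. The standard norm bound for such matrices gives $\mathbb E\|B_j\|\le c\theta$ with an absolute constant $c$. Since $\mathbb E\|B_j\|_F^4\le3(D\omega)^2$, the Markov and Cauchy–Schwarz inequalities give

$$\mathbb E\|\bar B_j\|_F^2\ge(1-\sqrt{3c\theta})\,D\omega .$$

Choose $\theta$ so that $\sqrt{3c\theta}\le\eta$.

The receiver forms the sample covariance over its antennas and divides the entries on $\mathcal E$ by those of $K$. It subtracts the known identity terms and the contributions of $\mathcal S$. What remains is

$$\hat B=\bar B_0+\sum_{j\in\mathcal W}s_j\bar B_j+\Xi,$$

where the sampling error $\Xi$ has zero mean given the inputs.

Entry $(s,t)$ of the sample covariance has conditional variance $\Sigma(s,s)\Sigma(t,t)/N\le4P^2/N$. Hence

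$$\mathbb E\langle B_0,\hat B\rangle\ge(1-\eta)D\omega,\qquad \mathbb E\|\hat B\|_F^2\le D\omega\Big(1+\sum_{j\in\mathcal W}s_j^2\Big)+\frac{4P^2D}{\chi^2N}.$$

Let $\gamma=(\mathbb E\langle B_0,\hat B\rangle)^2/(D\omega\,\mathbb E\|\hat B\|_F^2)$. The best scalar multiple of $\hat B$ estimates $B_0$ with mean-square error $D\omega(1-\gamma)$. Since $B_0$ is Gaussian,

$$I(B_0;\hat B)\ge-\frac D2\log(1-\gamma)\ge\frac{D\gamma}2 .$$

The symbol $B_0$ is independent of the stronger symbols, so this also bounds the conditional information. Substituting (1) gives (4). ∎

### E. Proof of Lemma 5

Let $G$ collect $G_0$ and the $G_j$ with $j\in\mathcal S$. The chain rule gives

$$I(u_0;v+Z\mid u_{\mathcal S})\ge I(u_0;v+Z\mid u_{\mathcal S},G)-I(G;v+Z\mid u_{\mathcal S},u_0).$$

In the first term, the stronger signals can be subtracted. The remaining interference and noise are independent of $(u_0,G_0)$ and have covariance at most $VI$. Gaussian noise is the worst case for a Gaussian input, so this term is at least

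$$T'\,\mathbb E\log\det\Big(I+\frac{G_0G_0^\dagger}{NV}\Big)\ge NT'\Big(\frac1V-\frac1{V^2}\Big).$$

Here we used $\log(1+x)\ge x-x^2/2$ and $\mathbb E\operatorname{tr}(G_0G_0^\dagger)^2=2N^3$.

The second term can only increase if the weaker signals are revealed. At most $(2k+1)N^2$ independent Gaussian coefficients are then observed through known inputs in unit noise. Each is received with mean energy at most $PT'/N$. By the Hadamard and Jensen inequalities, this term is at most $(2k+1)N^2\log(1+PT'/N)$. ∎

### F. Proof of Theorem 1

Apply Lemma 3 with $\mathcal T$ equal to all slots, $\mathcal E$ equal to the pairs in a common block, and $K'=K$. Then $|\mathcal E|\le nT$ and $\Delta=0$. Letting $m\to\infty$ gives $C\le(\alpha-1)T/(2\pi)$. The choice $\mathcal T=\emptyset$ gives $C\le(\alpha-2)N/(2\pi)$.

For the general lower bound, fix $\eta$ and $k$. Use Lemma 4 with $n_1=\min(N,T)$, all $n_1^2$ pairs, and $\chi=1$. Since $n_1\le N$, the right side of (4) is at least a constant times $n_1^2$. A block contains at least $T/(2n_1)$ cells, so Lemma 2 gives $C\ge c_\alpha n_1$.

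Suppose that $N/T$ exceeds a threshold depending only on $(\alpha,\eta,k)$. Then $n_1=T$, and the last term in the denominator of (4) is at most one. Hence

$$\frac CT\ge\frac{(1-\eta)^3}{2\pi}\cdot\frac{k}{2+k(1+\eta)/(\alpha-1)}. \tag{14}$$

The right side tends to $(\alpha-1)/(2\pi)$ as $k\to\infty$ and then $\eta\to0$.

If instead $T/N\to\infty$, use Lemma 5 with $T'=T$. The last term in (5) vanishes, and Lemma 2 gives

$$\liminf\frac CN\ge(1-\eta)\frac k\pi\Big(\frac1V-\frac1{V^2}\Big). \tag{15}$$

The right side tends to $(\alpha-2)/(2\pi)$ as $k\to\infty$ and then $\eta\to0$. ∎

### G. Proof of Theorem 2

If $\tau<\infty$, apply Lemma 3 to all slots, with $K'=K$ and $\mathcal E=\{(s,t):K(s-t)\ne0\}$. This gives $C\le(\alpha-1)\tau/(2\pi)$.

For the lower bound, take any finite symmetric set $\mathcal L$ of lags with nonzero correlation. Use Lemma 4 in a frame of length $n_1$, with $\mathcal E=\{(s,t):s-t\in\mathcal L\}$. For large $N$, the right side of (14) is a lower bound on $Cn_1/|\mathcal E|$. Since $|\mathcal E|/n_1\to|\mathcal L|$ as $n_1\to\infty$, the first claim follows, including the case $\tau=\infty$.

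For Gauss–Markov fading, the spectral density is bounded away from zero. Let $K'$ retain the lags $|t|\le L=\lceil\frac T2\log N\rceil$. Then $\|K-K'\|\to0$ as $N\to\infty$, uniformly in $n$. Both matrices thus exceed a fixed multiple of $I$ for large $N$. Moreover,

$$\|K-K'\|_F^2\le2n\sum_{t>L}e^{-2t/T}=O(n/N).$$

Lemma 3 gives $C\le c_m(\alpha-1)(2L+1)/(2\pi)+O(m)$. Divide by $\log N$, let $N\to\infty$, and then let $m\to\infty$.

For the matching lower bound, take $L=\lfloor(1-\eta)\frac T2\log N\rfloor$, $n_1=\lceil L/\eta\rceil$ and $\mathcal E=\{(s,t):|s-t|\le L\}$. Then

$$\chi^2\ge N^{\eta-1},\qquad \frac{n_1}{\chi^2N}\to0,\qquad \frac{|\mathcal E|}{n_1}\ge(1-\eta)(2L+1).$$

The right side of (14) again bounds $Cn_1/|\mathcal E|$ from below for large $N$. Let $N\to\infty$, then $k\to\infty$, and then $\eta\to0$. ∎

### H. Proof of Lemma 6

Write $g(t)=\int e^{2\pi i\nu t}\,dG(\nu)$, where $\mathbb E|dG(\nu)|^2=\psi(\nu)\,d\nu$. Define

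$$z_\kappa^2=\int e^{2\kappa\nu}\psi(\nu)\,d\nu,\qquad \tilde g(t)=z_\kappa^{-1}\int e^{\kappa\nu}e^{2\pi i\nu t}\,dG(\nu).$$

The process $\tilde g$ is stationary and has unit variance. By (6), the ideal filters $a$ and $b/z_\kappa$ produce the output $\tilde g(t)(\Pi u)(t)$, where $\Pi$ is the ideal filter for the band $[0,1-w]$.

The time-averaged spectral density of $u$ is

$$\phi(f)=\frac1{n_0}\sum_{l=1}^{T'}F(f-l/n_0)\le1,$$

where $F$ is the Fejér kernel of order $n_0$. A filter with response $e(f)$ applied to $u$ yields mean energy $n_0\int|e|^2\phi$ per cell. There are three errors to bound.

First, replacing $\Pi u$ by $u$ causes an error of mean energy $n_0\int_{[0,1-w]^c}\phi$ per cell. All tones lie in $[0,1-w]$, so the integral tends to zero as $n_0\to\infty$. Fix $n_0$ large enough that it is at most $\varepsilon/9$.

Second, the spectrum of $\tilde g$ converges to a point mass at zero as $\kappa\to\infty$, because $\psi$ has mass in every interval $(-\delta,0)$. Choose $\kappa$ so that $\mathbb E|\tilde g(t)-\tilde g(0)|^2\le\varepsilon/9$ for $|t|\le n_0$. Freezing $\tilde g$ at the start of each cell then causes an error of mean energy at most $\varepsilon n_0/9$.

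Third, replace $a$ and $b$ by Fejér means $a_J$ and $b_J$, which are finite-length filters. The resulting error has mean energy

$$\frac{n_0}{z_\kappa^2}\iint\big|b_J(f+\nu)a_J(f)-e^{\kappa\nu}\mathbf 1_{[0,1-w]}(f)\big|^2\phi(f)\psi(\nu)\,df\,d\nu$$

per cell. The Fejér means are uniformly bounded and converge almost everywhere. By dominated convergence, this energy is at most $\varepsilon n_0/9$ for large $J$.

The triangle inequality completes the proof. ∎

### I. Proof of Theorem 3

*Lower bound.* Let $X,X'\in\mathbb R^D$ be square integrable, and let $Z\sim\mathcal N(0,\sigma^2I)$ be independent of both. Then

$$|h(X+Z)-h(X'+Z)|\le\sigma^{-1}\sqrt{D\,\mathbb E\|X-X'\|^2}. \tag{16}$$

This is a form of the HWI inequality [21]. To verify it, put $X_t=X+t(X'-X)$. The derivative of $h(X_t+Z)$ is $\sigma^{-2}\mathbb E\langle\mathbb E[Z\mid X_t+Z],X'-X\rangle$, and the Cauchy–Schwarz inequality applies. By Jensen's inequality, (16) also holds for conditional entropies.

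Let each transmit antenna send an independent copy of the signal in Lemma 6, scaled by $N^{-1/2}$. A frame contains many cells and a guard interval for the filters. Cells affected by the frame boundary are discarded. These losses vanish as the number of cells per frame grows.

The receiver filters its signals and extracts the $T'$ tones of each cell. The result is the signal $v$ of Lemma 5 plus an error. Errors on different paths are uncorrelated, since each is linear in its own independent fading process. For typical gains, the total error therefore has mean energy at most $\varepsilon NPn_0$.

The receiver now adds the noise of Lemma 5. Apply (16), with $D=2NT'$ and $\sigma^2=1/2$, to the two conditional entropies whose difference is the mutual information. The error reduces the bound (5) by at most $4Nn_0\sqrt{\varepsilon P}$ per cell.

Let $n_0\to\infty$ and then $\varepsilon\to0$. Lemma 2 shows that $C/N$ is at least $1-w$ times the right side of (15). Letting $k\to\infty$ and $\eta\to0$ proves (7).

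*Upper bound for a flat spectrum.* If $T$ is an integer, the fading samples at multiples of $T$ are independent. Take these slots as $\mathcal T$, with $\mathcal E$ the diagonal and $K'=K_{\mathcal T}=I$. Lemma 3 gives

$$C\le\frac{\alpha-2}{2\pi}\Big(1-\frac1T\Big)N+\frac{\alpha-1}{2\pi T}.$$

*Upper bound in general.* We use the Beurling–Kahane interpolation theorem [22]. It states that if $\Lambda\subset\mathbb R$ is separated and its upper uniform density is less than the length of an interval $J$, then there is $c>0$ such that

$$\int_J\Big|\sum_{t\in\Lambda}z_te^{2\pi i\nu t}\Big|^2d\nu\ge c\sum_t|z_t|^2$$

for all finitely supported $z$.

Fix $w'<w$, and let $\mathcal T$ consist of the slots of the form $\lfloor l/w'\rfloor$ with $l$ an integer. The density $\psi$ is bounded below on an interval longer than $w'$. The theorem therefore gives $K_{\mathcal T}\succeq cI$, with $c>0$ independent of $n$.

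Put $K'(s,t)=(1-|s-t|/L)^+K(s-t)$ on $\mathcal T$, and let $\mathcal E$ contain the pairs with $|s-t|<L$. The triangular taper is positive semidefinite with unit diagonal, so $K'\succeq cI$. Moreover, $K'$ has spectral density $\psi_L$, the Fejér mean of $\psi$. Splitting $\psi-\psi_L$ into its positive and negative parts gives

$$\|K_{\mathcal T}-K'\|_1\le n\|\psi-\psi_L\|_{L^1}.$$

Since $|\mathcal E|\le2Ln$ and $|\mathcal T|/n\to w'$, Lemma 3 yields

$$\limsup_{N\to\infty}\frac CN\le c_m\frac{\alpha-2}{2\pi}(1-w')+\frac{m}{\pi c}\|\psi-\psi_L\|_{L^1}.$$

Let $L\to\infty$, then $m\to\infty$, and finally $w'\to w$. The resulting bound matches (7). ∎
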